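# The equational theory of $\mathrm D_\omega$ is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Németi proved that the classes $\mathrm{Crs}_\alpha$ and $\mathrm G_\alpha$ of relativized cylindric set algebras have decidable equational theories for all $\alpha\le\omega$, and that the intermediate class $\mathrm D_\alpha$ does for finite $\alpha$. The case of $\mathrm D_\alpha$ for infinite $\alpha$ remained open. We show that it is undecidable and find the exact threshold. Validity of equations in four indices is $\Sigma^0_1$-complete. Validity of equations in three indices is decidable and $\mathbf F_{\omega^\omega}$-complete, so it is not primitive recursive.

## 1. Introduction

A *unit* of dimension $\alpha$ is a nonempty set $V\subseteq U^\alpha$. Write $s[i:=u]$ for the sequence $s$ with its $i$-th entry changed to $u$. The Boolean algebra of subsets of $V$ carries the operations

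$$\mathsf c_iX=\{s\in V: s[i:=u]\in X\text{ for some }u\},\qquad \mathsf d_{ij}=\{s\in V:s_i=s_j\}.$$

This is first-order logic in which only the assignments in $V$ are admitted. The indices $i,j$ play the role of individual variables.

A *D-unit* is a unit closed under the *replacements* $s\mapsto s[i:=s_j]$. A *G-unit* is a union of cubes $X^\alpha$. The subalgebras of the algebras of arbitrary units, D-units and G-units form the classes $\mathrm{Crs}_\alpha\supseteq\mathrm D_\alpha\supseteq\mathrm G_\alpha$.

### Previous results

- Németi [14, 15] proved that the equational theories of $\mathrm{Crs}_\alpha$ and $\mathrm G_\alpha$ are decidable for $\alpha\le\omega$, and that the theory of $\mathrm D_\alpha$ is decidable for finite $\alpha$. This work led to the guarded fragment.
- By the Resek–Thompson theorem [3], $\mathrm D_\alpha$ is axiomatized by finitely many equation schemes. So the equational theory of $\mathrm D_\omega$ is recursively enumerable.
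- The diagonal-free version of $\mathrm{Crs}_\alpha$ is also decidable in infinite dimension; see [4].

These results leave open whether the equational theory of $\mathrm D_\alpha$ is decidable for infinite $\alpha$. Khaled and Németi [12, §1] record the question as open, and I know of no later progress. The undecidability of ordinary cylindric algebras [13] does not answer it, since cylindrifications do not commute in $\mathrm D_\alpha$.

### New results

An *$n$-term* or *$n$-equation* is one whose indices are all below $n$. It may contain any number of algebra variables. We write $\mathbf F_{\omega^\omega}$ for the hyper-Ackermannian complexity class of [17].

**Theorem 1.** *Let $\alpha$ be an infinite ordinal.*

*(a) The set of 4-equations valid in $\mathrm D_\alpha$ is $\Sigma^0_1$-complete. In particular, the equational theory of $\mathrm D_\omega$ is undecidable.*

*(b) The set of 3-equations valid in $\mathrm D_\alpha$ is decidable and $\mathbf F_{\omega^\omega}$-complete.*

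Section 5 adds three complements. One algebra variable suffices for undecidability. The dimension needed to validate a 4-equation has no computable bound. The fragment with substitutions but without equality is decidable.

### Method

Chen, Ju and Ågotnes [8] represent coalition powers in games without independence of agents. They define *profiles* and a monotone *support operator* on sets of profiles. They call a set *coherent* if it supports itself, and they *unfold* a coherent set into a tree-like model. The available joint actions of such a game form an arbitrary unit, so the scheme carries over to relativized set algebras, where it is a relative of Németi's mosaic method.

The new feature of $\mathrm D_\omega$ is that a term can force infinitely many elements that may be substituted into every coordinate. We call them *hubs*. Every node of an unfolding contains all the hubs, so profiles have unbounded size.

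With three indices, profiles can be reduced to words, and Higman's lemma makes the computation of a coherent set terminate. With four indices, they carry labelled graphs, which can store the queue of a machine without loss.

## 2. Slices and hubs

A term is *satisfiable* in a class if it has a nonempty value in some member under some valuation. An equation is valid iff the symmetric difference of its sides is unsatisfiable. Throughout, $n\ge2$ is finite and $\alpha$ is infinite.

For $i\ne j$ put $\mathsf s^i_jx=\mathsf c_i(\mathsf d_{ij}\cdot x)$. In a D-unit, $s\in\mathsf s^i_jX$ iff $s[i:=s_j]\in X$. We use two known facts.

**Fact A** (Howie [11]). If $f:n\to n$ is not a bijection, then $a\mapsto a\circ f$ is a composite of replacements. Hence $n$-dimensional D-units are closed under this map, and there is an $n$-term $\mathsf s_f$ with $a\in\mathsf s_fX$ iff $a\circ f\in X$.

**Fact B.** For finite $m$, satisfiability of an $m$-term $\tau$ in $\mathrm D_m$, or in $\mathrm G_m$, is decidable in time elementary in $m+|\tau|$.

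Indeed, with a predicate for the unit as guard, both $\tau$ and the closure conditions translate into the guarded fragment. Satisfiability for that fragment is in 2ExpTime [9].

**Lemma 2.** *Let $V$ be a D-unit and let $s\in V$ be non-injective. Then exchanging two entries of $s$ gives a member of $V$.*

*Proof.* Let the coordinates be $i,j$. We may assume $s_i\ne s_j$. Choose $k\ne l$ with $s_k=s_l$ and $k\notin\{i,j\}$. Copy coordinate $i$ to $k$, then $j$ to $i$, then $k$ to $j$. The original value $s_k=s_l$ still occurs at some coordinate other than $k$. Copy it back to $k$. ∎

Let $W\subseteq U^n$ be a D-unit. An element $h$ is a *hub* of $W$ if $a[i:=h]\in W$ for all $a\in W$ and $i<n$. Call $W$ *permutable* if it is closed under permutations of coordinates.

**Lemma 3.** *Let $a\in W$, and let each entry of $b\in U^n$ be a hub or an entry of $a$. Then $b\in W$ provided that $b$ has a hub entry, or $b$ has a repeated entry, or $W$ is permutable.*

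*Proof.* Suppose $b$ has a hub entry. There is a non-injective $f:n\to n$ such that $a\circ f$ agrees with $b$ at all non-hub entries of $b$. Apply Fact A and then insert the hubs.

Otherwise $b=a\circ f$ for some $f$, which can be chosen non-injective if $b$ has a repeated entry. Apply Fact A or permutability. ∎

Let $V$ be a D-unit of dimension at least $n$, and let $s\in V$. The *tail* $t$ of $s$ is its restriction to the coordinates $\ge n$. The *slice* at $t$ is

$$W=\{a\in U^n:a^\frown t\in V\}.$$

It is a D-unit, and every entry of $t$ is a hub of it. If $t$ is non-injective, then $W$ is permutable by Lemma 2. A valuation on $V$ restricts to $W$. By induction on terms, an $n$-term holds at $a^\frown t$ in $V$ iff it holds at $a$ in $W$.

**Proposition 4.** *For an $n$-term $\tau$ the following are equivalent.*

1. *$\tau$ is satisfiable in $\mathrm D_\alpha$.*
2. *$\tau$ is satisfiable in $\mathrm D_m$ for every finite $m\ge n$.*
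3. *Either $\tau$ is satisfiable in $\mathrm G_{n+1}$, or for every $k$ it is satisfiable on an $n$-dimensional D-unit with at least $k$ hubs.*

*Proof.* We begin with an observation. Suppose $W$ is permutable with a hub $h$, and let $\beta>n$. By Lemma 3, $W$ is the slice of the G-unit

$$\bigcup_{a\in W}(\operatorname{rng}a\cup\{h\})^\beta$$

at the constant tail $h$. So every $n$-term satisfiable on $W$ is satisfiable in $\mathrm G_\beta$.

(1)⇒(2). Take slices.

(2)⇒(3). For each $k\ge1$ take a satisfying sequence in dimension $n+k$. If its tail is injective, the slice has at least $k$ hubs. If one of these tails is non-injective, apply the observation with $\beta=n+1$.

(3)⇒(1). A slice of an $(n+1)$-dimensional G-unit is permutable and has a hub. So in the first case the observation applies with $\beta=\alpha$.

In the second case, first-order compactness gives a D-unit $W\subseteq U^n$ on which $\tau$ is satisfiable and whose set $C$ of hubs has size at least $|\alpha|$. Choose an injective tail $t$ with entries in $C$. Let $V$ consist of

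- all $a^\frown t$ with $a\in W$, and
- all non-injective $s\in U^\alpha$ such that $\operatorname{rng}s\subseteq\operatorname{rng}a\cup C$ for some $a\in W$.

Then $V$ is a D-unit. If $b^\frown t$ is non-injective, then $b$ has a repeated entry or a hub entry. So by Lemma 3 the slice of $V$ at $t$ is exactly $W$. ∎

The following term forces infinitely many hubs. It expresses the failure of the two-dimensional form of Andréka's axiom for G-units [2]:

$$\iota(z)=z\cdot-\mathsf c_0\mathsf c_1(\mathsf s^0_1\mathsf c_1z\cdot\mathsf s^1_0\mathsf c_0z).$$

For a sequence $s$, let $s'$ be $s$ with entries 0 and 1 exchanged.

**Lemma 5.** *(i) In a D-unit, every member of $\iota(Z)$ is injective.*

*(ii) If $s\in U^\alpha$ is injective, then $U^\alpha\setminus\{s'\}$ is a D-unit in which $s\in\iota(\{s\})$.*

*Proof.* Put $Y=\mathsf s^0_1\mathsf c_1Z\cap\mathsf s^1_0\mathsf c_0Z$.

(i) Let $s\in Z$ be non-injective. By Lemma 2, $s'$ is in the unit. We have

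$$s'[0:=s'_1]=s[1:=s_0]\in\mathsf c_1Z,\qquad s'[1:=s'_0]=s[0:=s_1]\in\mathsf c_0Z.$$

So $s'\in Y$. The path $s,\ s[0:=s_1],\ s'$ shows that $s\in\mathsf c_0\mathsf c_1Y$. Hence $s\notin\iota(Z)$.

(ii) A replacement with $i\ne j$ always yields a non-injective sequence, so the set is a D-unit. Let $Z=\{s\}$. Any $r\in Y$ has $r_1=s_0$, $r_0=s_1$, and $r_j=s_j$ for $j\ge2$. Thus $r=s'$, which is not in the unit. So $Y$ is empty. ∎

Khaled and Németi [12] construct a similar element in free cylindric algebras. An informal remark in their introduction suggests that free $\mathrm D_\alpha$-algebras have no nonzero element disjoint from all the diagonals $\mathsf d_{ij}$, $i\neq j$. Lemma 5 corrects that remark, on which their proofs do not rely.

A hub also yields a universal modality, like the spy points of [5]. Put

$$\Diamond x=\mathsf c_0\cdots\mathsf c_{n-2}\,\mathsf c_{n-1}\,\mathsf c_{n-2}\cdots\mathsf c_0\,x.$$

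**Lemma 6.** *If the D-unit $W\subseteq U^n$ has a hub and $\emptyset\ne X\subseteq W$, then $\Diamond X=W$.*

*Proof.* Let $a\in W$ and $b\in X$, and let $h$ be a hub. Change coordinates $0,\dots,n-2$ of $a$ to $h$. Then change coordinates $n-1,\dots,0$ to those of $b$. Each tuple on this path arises from $a$ or $b$ by inserting $h$, so it lies in $W$. ∎

## 3. The lower bounds

### 3.1 Rules

Consider formulas in the variables $v_0,\dots,v_{n-1}$, with equality and relation symbols of arities $1,\dots,n-1$. A *rule* is a formula that is quantifier-free or has the form $\varphi\to\exists v_i\,\psi$ with $\varphi,\psi$ quantifier-free. The premise may be absent.

Given a structure on $U$, a rule *holds on* $W\subseteq U^n$ if it is true at every $a\in W$, where a witness $u$ for $\exists v_i$ must satisfy $a[i:=u]\in W$.

Translate formulas $\theta$ into $n$-terms $\theta^*$ as follows. Connectives become Boolean operations, $v_i=v_j$ becomes $\mathsf d_{ij}$, and $\exists v_i$ becomes $\mathsf c_i$. For each relation symbol $R$ take an algebra variable $z_R$ and put

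$$R(v_{i_1},\dots,v_{i_m})^*=\mathsf s_fz_R,\qquad f=(i_1,\dots,i_m,i_m,\dots,i_m).$$

Here $f$ is non-bijective because $m<n$.

A valuation on a D-unit $W$ defines a structure: $R(u_1,\dots,u_m)$ holds iff the padded tuple $(u_1,\dots,u_m,u_m,\dots,u_m)$ belongs to the value of $z_R$. By Fact A, a rule $\theta$ holds on $W$ in this structure iff $\theta^*$ has value $W$.

For a finite set $\Theta$ of rules and a fresh variable $z$, put

$$\tau_\Theta=\iota(z)\cdot-\Diamond-\prod_{\theta\in\Theta}\theta^*.$$

**Lemma 7.** *(i) If $\tau_\Theta$ is satisfiable in $\mathrm D_\alpha$, then in some structure $\Theta$ holds on an $n$-dimensional D-unit with infinitely many hubs.*

*(ii) Suppose that the rules of $\Theta$ are true under all assignments in a structure with universe $\alpha$, and that witnesses can always be chosen $\ge n$. Then $\tau_\Theta$ is satisfiable in $\mathrm D_\alpha$.*

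*Proof.* (i) A satisfying sequence is injective by Lemma 5(i), so its slice has infinitely many hubs. Apply Lemma 6 to the slice.

(ii) Take $U=\alpha$, let $s$ be the identity sequence, and use the unit of Lemma 5(ii). Its slice at the tail of $s$ is

$$W=U^n\setminus\{(1,0,2,\dots,n-1)\}.$$

All padded tuples lie in $W$, so the given structure comes from a valuation. Every tuple with an entry $\ge n$ lies in $W$, so the rules hold on $W$. Give $z$ the value $\{s\}$. Then $\tau_\Theta$ holds at $s$. ∎

### 3.2 Channel machines

A *channel machine* has a finite set of states including $q_0$ and $q_f$, a finite alphabet $\Gamma$, and finitely many transitions. It starts in the configuration $(q_0,\varepsilon)$. Transitions are of two kinds:

- a write $(q,!a,q')$ takes $(q,w)$ to $(q',wa)$;
- a read $(q,?a,q')$ takes $(q,aw)$ to $(q',w)$.

This is the *reliable* semantics. The *lossy* semantics also allows letters of $w$ to be deleted at any time.

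Reachability of the state $q_f$ is $\Sigma^0_1$-complete in the reliable semantics, since a queue can simulate a Turing tape [6]. It is $\mathbf F_{\omega^\omega}$-complete in the lossy semantics [7]; see also [17, §6].

### 3.3 Four indices

Write $x,y,c,e$ for $v_0,v_1,v_2,v_3$. Given a machine, let $\Theta_4$ consist of the rules below. The atom $N_a(x,c,e)$ says that configuration $x$ stores the letter $a$ on the arc from $c$ to $e$. The predicates $\mathit{Hd}$ and $\mathit{Tl}$ mark the two ends of the queue.

- **(A0)** $c=e\vee c\prec e\vee e\prec c$.
- **(A1)** $\exists x\,\big(S_{q_0}(x)\wedge \mathit{Hd}(x,c)\wedge \mathit{Tl}(x,c)\big)$.
- **(A2)** For each write $(q,!a,q')$:
$$S_q(x)\wedge \mathit{Tl}(x,c)\wedge c\prec e\ \to\ \exists y\,\big(S_{q'}(y)\wedge \mathit{Wr}(x,y)\wedge \mathit{Tl}(y,e)\wedge N_a(y,c,e)\big).$$
- **(A3)** For each read $(q,?a,q')$:
$$S_q(x)\wedge \mathit{Hd}(x,c)\wedge N_a(x,c,e)\ \to\ \exists y\,\big(S_{q'}(y)\wedge \mathit{Rd}(x,y)\wedge \mathit{Hd}(y,e)\big).$$
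- **(A4)** For each $a\in\Gamma$: $\big(\mathit{Wr}(x,y)\vee \mathit{Rd}(x,y)\big)\wedge N_a(x,c,e)\to N_a(y,c,e)$.
- **(A5)** $\mathit{Wr}(x,y)\wedge \mathit{Hd}(x,c)\to \mathit{Hd}(y,c)$, and $\mathit{Rd}(x,y)\wedge \mathit{Tl}(x,c)\to \mathit{Tl}(y,c)$.
- **(A6)** $\neg S_{q_f}(x)$.

**Proposition 8.** *The 4-term $\tau_{\Theta_4}$ is satisfiable in $\mathrm D_\alpha$ iff $q_f$ is unreachable in the reliable semantics.*

*Proof.* Suppose $q_f$ is unreachable. A *record* is a tuple

$$(q;\ c_0<\dots<c_m;\ a_1\cdots a_m;\ j)$$

with $c_i\in\alpha$, $a_i\in\Gamma$ and $0\le j\le m$, such that $(q,a_{j+1}\cdots a_m)$ is reachable. There are $|\alpha|$ records. Identify them with distinct elements $\ge4$ of $\alpha$.

Interpret $\prec$ as the order of $\alpha$. For a record $x$ as displayed, make the following atoms true:

- $S_q(x)$, $\mathit{Hd}(x,c_j)$ and $\mathit{Tl}(x,c_m)$;
- $N_{a_i}(x,c_{i-1},c_i)$ for $1\le i\le m$;
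- $\mathit{Wr}(x,y)$ whenever the record $y$ arises from $x$ by appending some $c_{m+1}$ and $a_{m+1}$, with any state;
- $\mathit{Rd}(x,y)$ whenever the record $y$ arises from $x$ by increasing $j$ by one, with any state.

No other atoms are true.

Rule (A1) is witnessed by $(q_0;c;\varepsilon;0)$. For (A2), append $e$ and $a$ and change the state to $q'$. The premise of (A3) forces $j<m$, $a=a_{j+1}$ and $e=c_{j+1}$, so we increase $j$ and change the state to $q'$. In both cases the new configuration is reachable, so the result is a record. Rules (A0), (A4) and (A5) hold by definition, and (A6) holds by assumption. Lemma 7(ii) now applies.

Conversely, suppose that $\tau_{\Theta_4}$ is satisfiable and that some run reaches $q_f$, writing $a_1,\dots,a_m$ in this order. Take $W$ from Lemma 7(i).

All tuples of hubs lie in $W$, so by (A0) any two distinct hubs are $\prec$-comparable. By Ramsey's theorem there are hubs $h_0,\dots,h_m$ with $h_i\prec h_{i'}$ whenever $i<i'$.

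We prove the following by induction along the run. If a prefix ends in state $q$ after $l$ writes and $j$ reads, then some element $u$ occurring in a tuple of $W$ satisfies

$$S_q(u),\quad \mathit{Hd}(u,h_j),\quad \mathit{Tl}(u,h_l),\quad N_{a_i}(u,h_{i-1},h_i)\ \ (1\le i\le l).$$

For the empty prefix, apply (A1) at $(h_0,h_0,h_0,h_0)$. For a write, apply (A2) at $(u,u,h_l,h_{l+1})$. For a read, we have $j<l$ and the letter read is $a_{j+1}$, so apply (A3) at $(u,u,h_j,h_{j+1})$. These tuples lie in $W$ by Lemma 3.

In both steps the witness $u'$ satisfies $(u,u',h,h')\in W$ for *all* hubs $h,h'$. So (A4) and (A5) transfer the remaining atoms from $u$ to $u'$. This completes the induction.

At the end of the run we contradict (A6). ∎

*Proof of Theorem 1(a).* By Proposition 8, the equation $\tau_{\Theta_4}=0$ is valid iff $q_f$ is reachable. This gives hardness. By Proposition 4, a 4-equation is valid in $\mathrm D_\alpha$ iff it is valid in $\mathrm D_m$ for some finite $m\ge4$. By Fact B this is a $\Sigma^0_1$ condition. ∎

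### 3.4 Three indices

Write $x,y,c$ for $v_0,v_1,v_2$. Now $P_a(x,c)$ says that $x$ stores $a$ in cell $c$, and $K(x,c)$ says that $x$ keeps the content of cell $c$ from its predecessor. Let $\Theta_3$ consist of these rules.

- **(B0)** $y=c\vee y\prec c\vee c\prec y$.
- **(B1)** $\exists x\,S_{q_0}(x)$.
- **(B2)** For each write $(q,!a,q')$:
$$S_q(x)\to\exists y\,\big(S_{q'}(y)\wedge R(x,y)\wedge \mathit{Wr}(y,c)\wedge P_a(y,c)\big).$$
- **(B3)** For each read $(q,?a,q')$:
$$S_q(x)\wedge P_a(x,c)\to\exists y\,\big(S_{q'}(y)\wedge R(x,y)\wedge \mathit{Rd}(y,c)\big).$$
- **(B4)** $\big((\mathit{Wr}(x,c)\wedge y\prec c)\vee(\mathit{Rd}(x,c)\wedge c\prec y)\big)\to K(x,y)$.
- **(B5)** For each $a\in\Gamma$: $R(x,y)\wedge P_a(x,c)\wedge K(y,c)\to P_a(y,c)$.
- **(B6)** $\neg S_{q_f}(x)$.

**Proposition 9.** *The 3-term $\tau_{\Theta_3}$ is satisfiable in $\mathrm D_\alpha$ iff $q_f$ is unreachable in the lossy semantics.*

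*Proof.* Suppose $q_f$ is unreachable. A record is now a tuple $(q,\pi,o,c)$, where $\pi$ is a finite partial map from $\alpha$ to $\Gamma$, $o\in\{!,?\}$ and $c\in\alpha$. We require that $(q,w)$ be reachable, where $w$ lists the values of $\pi$ in increasing order of their arguments. Identify records with distinct elements $\ge3$ of $\alpha$, and let $\prec$ be the order of $\alpha$.

For a record $x=(q,\pi,o,c)$, make the following atoms true:

- $S_q(x)$, and $P_a(x,e)$ whenever $\pi(e)=a$;
- if $o$ is $!$, the atom $\mathit{Wr}(x,c)$, and $K(x,e)$ for all $e<c$;
- if $o$ is $?$, the atom $\mathit{Rd}(x,c)$, and $K(x,e)$ for all $e>c$.

For records $x,y$, let $R(x,y)$ hold iff $P_a(x,e)\wedge K(y,e)$ implies $P_a(y,e)$ for all $a$ and $e$. No other atoms are true.

Rule (B1) is witnessed by a record with state $q_0$ and empty map. For (B2) at a record with map $\pi$ and any cell $c$, let $\pi'$ be $\pi$ restricted to the cells below $c$, extended by $c\mapsto a$. The witness is $(q',\pi',!,c)$. It is a record because the machine can lose a suffix and then write.

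For (B3), let $\pi'$ be $\pi$ restricted to the cells above $c$. The witness is $(q',\pi',?,c)$. It is a record because the machine can lose a prefix and then read. The other rules are immediate, so Lemma 7(ii) applies.

Conversely, suppose the term is satisfiable and a lossy run with $m$ writes reaches $q_f$. Take $W$ from Lemma 7(i). As before, choose hubs $h_1,\dots,h_m$ with $h_i\prec h_{i'}$ for $i<i'$.

We maintain the following invariant. If a prefix with $l$ writes ends in $(q,b_1\cdots b_p)$, then there are indices $1\le i_1<\dots<i_p\le l$ and an element $u$ occurring in $W$ such that $S_q(u)$ and $P_{b_j}(u,h_{i_j})$ for all $j$.

Rule (B1) starts the induction. For a loss, keep $u$ and drop the corresponding indices.

For a write, put $h=h_{l+1}$ and apply (B2) at $(u,u,h)$. For a read, put $h=h_{i_1}$ and apply (B3) at $(u,u,h)$. Let $u'$ be the witness. For each old letter $b_j$ remaining in the queue, (B4) at $(u',h_{i_j},h)$ gives $K(u',h_{i_j})$. Then (B5) at $(u,u',h_{i_j})$ gives $P_{b_j}(u',h_{i_j})$. All these tuples lie in $W$ by Lemma 3.

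So the invariant is preserved, and at the end of the run it contradicts (B6). ∎

The term is computable in polynomial time from the machine. This proves the hardness part of Theorem 1(b).

## 4. Deciding three indices

Fix a 3-term $\tau$. By Proposition 4 and Fact B, it remains to decide whether

$$\tau\text{ is satisfiable on 3-dimensional D-units with arbitrarily many hubs.}\tag{$*$}$$

### 4.1 Networks

Let $\Sigma$ be the set of subterms of $\Diamond\tau$. A *network* on $U$ is a partial map $N$ from $U^3$ to subsets of $\Sigma$. Its domain must contain every $(u,u,u)$ and be closed under replacements. For $a$ in the domain and terms in $\Sigma$ we require:

- **(N1)** membership in $N(a)$ respects the Boolean operations, and $\mathsf d_{ij}\in N(a)$ iff $a_i=a_j$;
- **(N2)** if $\sigma\in N(a)$, then $\mathsf c_i\sigma\in N(a)$;
- **(N3)** $\mathsf c_i\sigma\in N(a)$ iff $\mathsf c_i\sigma\in N(a[i:=a_j])$.

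Each condition concerns only triples over $\operatorname{rng}a$. So the restriction $N|X$ to triples over $X$ is a network. For the same reason, networks can be *glued*: if a family of networks agree on the pairwise intersections of their underlying sets, their union is a network that restricts to each of them.

A network is *total* if its domain is $U^3$. Two elements, possibly equal, are *adjacent* if they occur together in a triple of the domain. By Lemma 3:

- $u,v$ are adjacent iff $N|\{u,v\}$ is total;
- $h$ is a hub of the domain iff $N|\{u,v,h\}$ is total for all adjacent $u,v$.

A *demand* is a pair $(a,\mathsf c_i\sigma)$ with $\mathsf c_i\sigma\in N(a)$ and $a_i=a_j$ for some $j\ne i$. Its *base* is $\operatorname{rng}a$, which has at most two elements. At most $r=8|\Sigma|$ demands have any given base. A *witness* for the demand is an element $u$ such that $N(a[i:=u])$ is defined and contains $\sigma$. A network is *saturated* if all its demands have witnesses.

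A D-unit with a valuation gives a saturated network on the elements occurring in it: label each triple with the terms true there.

Conversely, read a valuation off the labels of a saturated network. By induction, $\sigma\in\Sigma$ holds at $a$ iff $\sigma\in N(a)$. In the step for $\mathsf c_i$, one direction uses (N3) and saturation, and the other uses (N2) and (N3).

A *pattern* is a total network $H$ on $\{1,2,\dots\}$ such that $H(a)$ depends only on the order type of $a$, and $\Diamond\tau\in H(1,1,1)$. There are finitely many patterns, and they can be listed by inspecting networks on $\{1,2,3\}$.

Given $H$ and $k\ge1$, a *$k$-network* is a network $M$ on a superset of $[k]=\{1,\dots,k\}$ such that $M|[k]=H|[k]$ and every element of $[k]$ is a hub. Elements of $[k]$ are called *positions*, and all other elements are called *points*. A *$k$-model* is a saturated $k$-network.

**Lemma 10.** *Condition $(*)$ holds iff some pattern has $k$-models for all $k\ge1$.*

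*Proof.* A $k$-model has at least $k$ hubs, and $\Diamond\tau$ is nonempty in it. Hence $\tau$ is nonempty in it too.

Conversely, $(*)$ and compactness give a D-unit with infinitely many hubs on which $\tau$ is satisfiable. By Lemma 6, $\Diamond\tau$ holds everywhere. Ramsey's theorem gives an infinite sequence of distinct hubs on which the labels depend only on order type. Rename these hubs $1,2,\dots$. The resulting network is a $k$-model for every $k$. ∎

From now on fix a pattern $H$.

### 4.2 Profiles and support

For a finite set $Y$ of points, let $A_Y$ be the finite set of networks on $Y\cup\{\star\}$ in which $\star$ is a hub and $(\star,\star,\star)$ has label $H(1,1,1)$.

A *$Y$-word* is a nonempty word $w=w_1\cdots w_k$ over $A_Y$ whose letters all have the same restriction to $Y$. When a letter is used as a network, we regard $w_c$ as a network on $Y\cup\{c\}$, with $c$ in place of $\star$.

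For $X\subseteq Y$, restricting each letter gives an $X$-word $w\langle X\rangle$. Similarly, a finite set $X$ of points of a $k$-network $M$ gives the $X$-word $M\langle X\rangle$ whose $c$-th letter is $M|(X\cup\{c\})$.

A *face* is a set consisting of one point or of two adjacent points. A *profile* is an $X$-word in which $X$ is a face.

Sets of profiles are always taken to be closed under renaming points. Such a set is therefore described by a language over the finite alphabet $A=A_{\{x\}}\cup A_{\{x,y\}}$ that is closed under exchanging $x$ and $y$ in two-point profiles. A word or $k$-network is *over* a set $L$ if the profiles of all its faces belong to $L$.

A profile omits the labels of triples that involve two different positions. To restore them, define a *filling* of a $\{y\}$-profile $p$ of length $k$ to be a $k$-network $E$ on $[k]\cup\{y\}$ with $E\langle\{y\}\rangle=p$.

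For distinct positions $c,e$, a *triangle at* $\{c,e\}$ is a total network on $\{y,c,e\}$ extending $p_c$, $p_e$ and $H|\{c,e\}$. By gluing, a filling amounts to an independent choice of one triangle at each pair of positions.

Let $L$ be a set of profiles.

- Let $p$ be an $X$-profile. A demand of a letter $p_c$ is *$L$-extendable* if there are a new point $z$ and an $(X\cup\{z\})$-word $w$ over $L$ such that $w\langle X\rangle=p$ and $z$ witnesses the demand in $w_c$.
- A filling of a $\{y\}$-profile is *$L$-good* if each of its demands whose base contains $y$ has a witness in the filling or is $L$-extendable. Every such demand belongs to a letter of the profile.
- The *support* $\Phi(L)$ contains each one-point profile that has an $L$-good filling. It contains a two-point $X$-profile iff each demand with base $X$ has a witness in some letter or is $L$-extendable.
- $L$ is *coherent* if $L\subseteq\Phi(L)$.
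- $\operatorname{Root}(L)$ is the set of $k\ge1$ such that each demand of $H|[k]$ has a witness either in $H|[k]$ or in an $L$-good filling of some one-point profile in $L$ of length $k$.

Both $\Phi$ and $\operatorname{Root}$ are monotone. The next two lemmas correspond to the two translations between coherent covers and presentations in [8, §6.5].

**Lemma 11 (unfolding).** *If $L$ is coherent and $k\in\operatorname{Root}(L)$, then there is a $k$-model.*

*Proof.* Call a finite $k$-network $M$ *good* if it is over $L$ and $M|([k]\cup\{y\})$ is $L$-good for every point $y$. The network $H|[k]$ is good.

We show that any demand $d$ without a witness in a good $M$ acquires one in a good extension. Let $X$ be the set of points in the base of $d$.

If $X=\emptyset$, the definition of $\operatorname{Root}(L)$ gives an $L$-good filling, with profile in $L$, that witnesses $d$. Take its point to be new, and glue it to $M$ along $[k]$. The result is good.

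Otherwise $X$ is a face, and $d$ is $L$-extendable for the profile $M\langle X\rangle$. For $|X|=1$ this holds because $M$ is good. For $|X|=2$ it holds because $M\langle X\rangle\in L\subseteq\Phi(L)$. Let $w$ be the extending word, with new point $z$. Since $w\langle\{z\}\rangle\in L\subseteq\Phi(L)$, this profile has an $L$-good filling $E$.

The networks $M,E,w_1,\dots,w_k$ agree on their overlaps:

- $M$ and $E$ on $[k]$;
- $M$ and $w_c$ on $X\cup\{c\}$;
- $E$ and $w_c$ on $\{z,c\}$;
- distinct $w_c$ and $w_e$ on $X\cup\{z\}$.

Let $M'$ be their union. An adjacent pair of $M'$ lies in $M$, in $E$, or in $X\cup\{z\}$. Together with any position $c$, it therefore spans a total network inside $M$, $E$ or $w_c$ respectively. So all positions are hubs of $M'$.

Every new face is a face of $w$, and the filling at $z$ is $E$. Hence $M'$ is good, and $z$ witnesses $d$.

Repeat this step, scheduling the demands so that each is eventually treated. The union of the resulting chain is a $k$-model. ∎

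Let $\mathcal S$ be the set of profiles of faces of $k$-models, for all $k\ge1$. A *subword* is obtained by deleting arbitrary letters.

**Lemma 12.** *The set $\mathcal S$ is coherent and closed under nonempty subwords. If a $k$-model exists, then $k\in\operatorname{Root}(\mathcal S)$.*

*Proof.* Let $M$ be a $k$-model. Consider a demand whose base has a nonempty set $X$ of points, and let $u$ be a witness.

If $u\in X\cup[k]$, the demand is witnessed in $M|(X\cup[k])$. When $|X|=2$, it is then witnessed in a letter of $M\langle X\rangle$. If $u\notin X\cup[k]$, the word $M\langle X\cup\{u\}\rangle$ shows that the demand is $\mathcal S$-extendable.

Thus every filling $M|([k]\cup\{y\})$ is $\mathcal S$-good, and every profile of $M$ is in $\Phi(\mathcal S)$. A demand of $H|[k]$ is witnessed in $H|[k]$ or in one of these fillings, so $k\in\operatorname{Root}(\mathcal S)$.

Finally, let $\emptyset\ne I\subseteq[k]$. Regard the positions outside $I$ as points, and renumber $I$ in increasing order. Since $H$ depends only on order type, this makes $M$ an $|I|$-model. The new profile of each old face is the subword selected by $I$. ∎

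### 4.3 Support preserves regularity

A filling makes quadratically many choices, so it cannot be written directly as a word of length $k$. We show that the choices that matter involve only boundedly many positions. The argument adapts the "kings and court" technique for two-variable logic [10, 16]. Put

$$\ell=(2r|A|+2)(r+1)^2.$$

**Lemma 13.** *Let $E$ be a filling of a $\{y\}$-profile $p$, and let $B$ be a set of at most two positions. There are a filling $E'$ of $p$ and a set $T\supseteq B$ of at most $\ell$ positions such that:*

1. *$E'$ and $E$ agree on $B\cup\{y\}$;*
2. *for each position $c$, every demand with base $\{y,c\}$ that is witnessed in $E$ is witnessed in $E'$ by an element of $T\cup\{y,c\}$.*

*Proof.* For each demand with base $\{y,c\}$ that is witnessed in $E$ by a position other than $c$, choose one such position. Let $J(c)$ be the set of positions chosen for $c$, so that $|J(c)|\le r$.

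Let $T_0$ consist of $B$ together with the first $r$ and last $r$ occurrences of each letter of $p$, or all occurrences if there are fewer. Put

$$T_1=T_0\cup\bigcup_{c\in T_0}J(c),\qquad T=T_1\cup\bigcup_{c\in T_1}J(c).$$

Then $|T|\le\ell$.

For $c\notin T_1$, define an injection $f_c:J(c)\to T_0$ as follows. If exactly $m$ members of $J(c)$ carry a given letter and lie to the right of $c$, send them to the last $m$ occurrences of that letter. These occurrences also lie to the right of $c$. Treat the left side symmetrically.

For each $c\notin T_1$ and $e\in J(c)$, replace the triangle at $\{c,f_c(e)\}$ by a copy of the original triangle at $\{c,e\}$. The copy is a legal triangle, because $f_c(e)$ and $e$ carry the same letter and lie on the same side of $c$. No pair is assigned twice, because $c\notin T_0$, $f_c(e)\in T_0$, and $f_c$ is injective. Let $E'$ be the resulting filling. Condition 2 holds for all $c\notin T_1$.

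Every modified pair has one member in $T_0$ and the other outside $T_1$. So $B$ is not such a pair, which gives condition 1.

It remains to check that no pair $\{c,e\}$ with $c\in T_1$ and $e\in J(c)$ is modified. If $c\in T_0$, both members lie in $T_1$. If $c\in T_1\setminus T_0$, then $c$ belongs to no modified pair. So positions in $T_1$ keep their chosen witnesses, and these lie in $T$. ∎

**Lemma 14.** *If $L$ is regular, then so are $\Phi(L)$ and the unary language $\operatorname{Root}(L)$. Automata for them can be computed from $\tau$, $H$ and an automaton for $L$ in primitive recursive time.*

*Proof.* By the Büchi–Elgot–Trakhtenbrot theorem, it suffices to give definitions in monadic second-order logic (MSO) over finite words. The translations between MSO and automata are primitive recursive.

On a word of length $k$, MSO can quantify over further words of length $k$ on a given finite alphabet. It can also state that a letterwise image of such a word lies in $L$. A demand is specified by at most two positions and one item from a finite list. So being a profile, having a witness in some letter, and being $L$-extendable are MSO-definable. This handles two-point profiles.

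Let $p$ be a $\{y\}$-profile in which every pair of positions admits some triangle. This is a first-order condition, and it is necessary for $p$ to have a filling. A *partial filling* of $p$ consists of a set $T$ of at most $\ell$ positions and one triangle at each pair meeting $T$. Every partial filling extends to a filling.

A partial filling is encoded by at most $\ell$ position variables $t_j$ and as many words. The $j$-th word gives, at position $c\neq t_j$, the triangle at $\{c,t_j\}$. It is first-order to say that these triangles are legal and that the two descriptions of each pair inside $T$ agree. So MSO can quantify over partial fillings.

Call a partial filling *$L$-good* if each demand of a letter with $y$ in its base is witnessed in a letter, is witnessed in a chosen triangle, or is $L$-extendable. This condition is MSO-definable, and every filling that extends an $L$-good partial filling is $L$-good.

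Conversely, let $E$ be an $L$-good filling and let $B$ be a set of at most two positions. Witnesses for demands with base $\{y\}$ are visible in the letters of $p$. So Lemma 13 gives an $L$-good partial filling with $B\subseteq T$ that agrees with $E$ on $B\cup\{y\}$.

Taking $B=\emptyset$, we see that $p\in\Phi(L)$ iff $p$ has an $L$-good partial filling. This defines $\Phi(L)$.

For $\operatorname{Root}(L)$, quantify over the demands of $H|[k]$. Having a witness in $H|[k]$ is first-order in the order on positions. A demand with base $B$ is witnessed by $y$ in an $L$-good filling of $p$ iff it is witnessed by $y$ in an $L$-good partial filling of $p$ with $B\subseteq T$. Quantifying over $p\in L$ and over that partial filling completes the definition. ∎

### 4.4 The algorithm

Let $L_0$ be the regular language of all profiles. Given $L_m$, use Lemma 14 to test whether it is coherent, and stop if it is. Otherwise choose a shortest word

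$$p^m\in L_m\setminus\Phi(L_m).$$

Obtain $L_{m+1}$ by deleting from $L_m$ every word that has $p^m$, up to renaming points, as a subword. This language is again regular.

**Termination.** For $i<j$, the word $p^i$ is not a subword of $p^j$. By Higman's lemma, such a *bad sequence* over the finite alphabet $A$ is finite.

**Correctness.** We show by induction that $\mathcal S\subseteq L_m$. If this holds for $m$, then by Lemma 12,

$$\mathcal S\subseteq\Phi(\mathcal S)\subseteq\Phi(L_m),$$

so $p^m\notin\mathcal S$. Since $\mathcal S$ is closed under nonempty subwords, no member of $\mathcal S$ is deleted.

The final language $L$ is therefore coherent and contains $\mathcal S$. By Lemmas 11 and 12 and monotonicity,

$$\text{a }k\text{-model exists}\iff k\in\operatorname{Root}(L).$$

By Lemma 14 we can test whether $\operatorname{Root}(L)$ contains every $k\ge1$. Doing this for each pattern decides $(*)$, by Lemma 10.

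**Complexity.** Put $\nu_m=|\tau|+|A|+\sum_{i<m}|p^i|$. By Lemma 14, there is a strictly increasing primitive recursive function $g$, independent of $\tau$ and with $g(x)>x$, such that round $m$ takes time at most $g(\nu_m)$ and $\nu_{m+1}\le g(\nu_m)$. Hence $|p^m|<g^m(\nu)$, where $\nu=g(\nu_0)$.

We use the length function theorem of Schmitz and Schnoebelen [18, §5]. It says that a bad sequence with this control, over an alphabet of $b\ge2$ letters, has length at most $F_{\hat g,\omega^{b-1}}((b-1)\nu)$. Here $\hat g(x)=x\,g(x)$, and $(F_{\hat g,\beta})_\beta$ is the fast-growing hierarchy with base function $\hat g$.

With $b=\max(2,|A|)$, the length of our sequence is thus at most $F_{\hat g,\omega^\omega}(b\nu)$. The argument $b\nu$ is primitive recursively bounded in $|\tau|$, and the total time is primitive recursive in $|\tau|$ and the number of rounds. The class $\mathbf F_{\omega^\omega}$ is unaffected by a primitive recursive base function and by such compositions [17, §4].

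So the problem lies in $\mathbf F_{\omega^\omega}$. Together with Proposition 9, this proves Theorem 1(b). ∎

## 5. Complements

**Corollary 15.** *Validity in $\mathrm D_\omega$ is undecidable for equations with one algebra variable. That is, the one-generated free algebra of $\mathrm D_\omega$ has an undecidable word problem.*

*Proof.* Let $z,z_1,\dots,z_m$ be the variables of $\tau_{\Theta_4}$. Substitute $\mathsf s^{4+j}_4z$ for each $z_j$. If the resulting term is satisfiable, so is $\tau_{\Theta_4}$.

Conversely, let $\tau_{\Theta_4}$ hold at $s$ under the values $Z,Z_1,\dots,Z_m$. The tail $t$ of $s$ is injective by Lemma 5. Put $t^j=t[4+j:=t_4]$. The tails $t,t^1,\dots,t^m$ are distinct. Give $z$ the new value

$$\{a^\frown t:a^\frown t\in Z\}\ \cup\ \bigcup_{j=1}^m\{a^\frown t^j:a^\frown t\in Z_j\}.$$

On the slice at $t$, the terms $z$ and $\mathsf s^{4+j}_4z$ now take the old values of $z$ and $z_j$. So the new term holds at $s$. Apply Proposition 8. ∎

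For an $n$-equation $\epsilon$ valid in $\mathrm D_\omega$, let $\dim\epsilon$ be the least finite $m\ge n$ such that $\epsilon$ is valid in $\mathrm D_m$. It exists by Proposition 4. By taking slices, $\epsilon$ is also valid in all larger dimensions.

**Corollary 16.** *For valid 4-equations, $\dim\epsilon$ has no computable bound in terms of $|\epsilon|$. For valid 3-equations it has a computable bound, but no multiply recursive one.*

*Proof.* A bound $b$ reduces validity in $\mathrm D_\omega$ to validity in $\mathrm D_{\max(n,b(|\epsilon|))}$, which Fact B decides. The two negative claims now follow from Theorem 1, since $\mathbf F_{\omega^\omega}$-hard problems are not multiply recursive [17].

For the positive claim, use Theorem 1(b) to list the valid 3-equations of a given length, up to renaming variables. Then search for the dimension of each using Fact B. ∎

Finally, equality is essential for undecidability.

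**Proposition 17.** *Validity in $\mathrm D_\omega$ is decidable in elementary time for equations built from the Boolean operations, the $\mathsf c_i$ and the $\mathsf s^i_j$, with any number of indices.*

*Proof.* After renaming indices, such a term $\tau$ is an $n$-term with $n\le|\tau|+2$. By Fact B, it suffices to show that $\tau$ is satisfiable in $\mathrm D_\omega$ iff it is satisfiable in $\mathrm D_{n+1}$. The forward direction is part of Proposition 4.

For the converse, take a slice $W\subseteq U^n$ on which $\tau$ is satisfiable. It has a hub $h$. Choose a surjection $\pi:U'\to U$ with $\pi^{-1}(h)$ infinite, and put

$$W'=\{a\in (U')^n:\pi\circ a\in W\}.$$

This is a D-unit, and all elements of $\pi^{-1}(h)$ are hubs of it. Taking preimages under $a\mapsto\pi\circ a$ is a Boolean embedding that commutes with each $\mathsf c_i$ and $\mathsf s^i_j$. So $\tau$ is satisfiable on $W'$, and Proposition 4 applies. ∎

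## Acknowledgement of a further source

The elimination procedure in §4.4 follows the pattern of the backward algorithm for lossy channel systems of Abdulla and Jonsson [1].
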